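\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\def\fl#1{\left\lfloor#1\right\rfloor}
\def\ff#1#2{#1^{\underline{#2}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\def\la{\lambda}

\begin{document}

\title[The Euler characteristic form of Quillen's conjecture]
{Exponentials of power series and the Euler characteristic form of
Quillen's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler characteristic form of Quillen's conjecture asserts that the
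poset of non-trivial $p$-subgroups of a finite group $G$ has Euler
characteristic~$1$ only if $G$ has a non-trivial normal $p$-subgroup. We
show that it is false for every prime~$p$, already for solvable groups.
For $p=2$ there is a counterexample of order $42336$, and there are others
with elementary Abelian Sylow $2$-subgroups or with trivial solvable
radical. On the other hand, we prove the conjecture for all symmetric and
alternating groups and all primes. Both results come from viewing the
reduced Euler characteristic as a $p$-adic limit of homomorphism numbers.
For symmetric groups the limit is a coefficient in the exponential of a
power series, and a truncated version of Dwork's lemma, applied at a prime
different from~$p$, determines exactly when it vanishes.
\end{abstract}

\maketitle

\section{Introduction}

\noindent For a finite group $G$ and a prime number $p$, let
$\mathcal S_p(G)$ be the poset of non-trivial $p$-subgroups of $G$, and let
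$O_p(G)$ be the largest normal $p$-subgroup of~$G$. We write
\[
e_p(G)=1-\chi\big(\mathcal S_p(G)\big)
\]
for the negative of the reduced Euler characteristic of the order complex
of $\mathcal S_p(G)$.

In 1975, Brown \cite{Brown} proved that $e_p(G)$ is divisible by the order
of a Sylow $p$-subgroup of~$G$. Quillen \cite{Quillen} then showed that
$\mathcal S_p(G)$ is contractible if $O_p(G)\ne1$, so that $e_p(G)=0$ in
this case. He conjectured that $\mathcal S_p(G)$ is not contractible if
$O_p(G)=1$, and he proved this for solvable groups. The subject of this
paper is the following strengthening, which says that the Euler
characteristic alone detects normal $p$-subgroups. It is also known as the
strong Quillen conjecture; cf.\ \cite[Ch.~8]{Barmak} and \cite{JM}.

\begin{conjecture} \label{conj:E}
If $G$ is a finite group with $O_p(G)=1,$ then $e_p(G)\ne0$.
\end{conjecture}

The closest earlier result is due to Hawkes and Isaacs \cite{HI}, who
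proved Conjecture~\ref{conj:E} in 1988 for $p$-solvable groups with Abelian
Sylow $p$-subgroups. The main general results on Quillen's original
conjecture do not decide it. Aschbacher and Kleidman \cite{AK}, building on
a fixed point argument of Robinson \cite{Robinson}, treat almost simple
groups by showing that the reduced Lefschetz character is non-zero, whereas
$-e_p(G)$ is the value of this character at the identity. Aschbacher and
Smith \cite{AS} produce non-zero homology for a large class of groups,
which does not exclude cancellation between even and odd degrees. To our
knowledge, Conjecture~\ref{conj:E} has remained open both for solvable
groups and for symmetric groups.

We settle it in both cases, with opposite answers. It is \emph{false} for
solvable groups, whatever the prime~$p$ (Theorem~\ref{thm:solv}). It is
\emph{true} for all symmetric groups $S_n$ and all alternating groups $A_n$
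(Corollary~\ref{cor:sym}).

The starting point is that $e_p(G)$ is the $p$-adic limit of the numbers
$|\Hom(C_p^r,G)|$ as $r\to\infty$, where $C_m$ denotes the cyclic group of
order~$m$. For $G=S_n$, these are among the homomorphism numbers studied by
Krattenthaler and M\"uller \cite{KM}. Their limit is given by
\begin{equation} \label{eq:H}
\sum_{n\ge0}e_p(S_n)\frac{z^n}{n!}
=\exp\bigg(\sum_{k\ge0}\frac{z^{p^k}}{p^k\,(p;p)_k}\bigg),
\qquad (p;p)_k=\prod_{i=1}^k(1-p^i),
\end{equation}
a formula which goes back to Bouc \cite{Bouc}. The basic tool for such
exponentials is the lemma of Dieudonn\'e and Dwork (see
\cite[p.~409]{Robert}). We state it for a prime $\ell$, since we shall use
it with $\ell\ne p$.

\begin{lemma} \label{lem:dwork}
Let $\ell$ be a prime number and $S(z)\in z\Q_\ell[[z]]$. Then
$\exp(S(z))\in\Z_\ell[[z]]$ if and only if
$S(z^\ell)-\ell S(z)\in\ell\Z_\ell[[z]]$.
\end{lemma}

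The key idea of \cite{KM}, which has its origin in work of Katsurada,
Takegahara and Yoshida \cite{KTY}, concerns series that satisfy this
condition only up to some degree. One splits off a reference series that
satisfies it exactly, and estimates the exponential of the remainder term
by term. In Section~\ref{sec:dwork} we use this idea to locate the zeros of
a sequence of coefficients. Theorem~\ref{thm:dwork} gives a criterion for a
known zero to be the only one in its residue class modulo~$\ell$.

Section~\ref{sec:hom} relates Euler characteristics to homomorphism numbers
and contains a proof of \eqref{eq:H} and of its analogue for~$A_n$. In
Section~\ref{sec:sym} we apply Theorem~\ref{thm:dwork} to these series and
obtain exact valuations. For instance, with $v_\ell$ denoting the
$\ell$-adic valuation,
\[
v_5\big(e_2(S_n)\big)=v_5\big((n-2)(n-4)\big),\qquad n\ge0.
\]
Hence $e_2(S_n)$ vanishes only for $n=2$ and $n=4$.

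The last two sections lead to the counterexamples. They use the limit of
homomorphism numbers again, but not Theorem~\ref{thm:dwork}. In
Section~\ref{sec:index} we show that the relative change of $e_p$ on
passing to a normal subgroup of index~$p$ is \emph{additive} in direct
products. A counterexample therefore arises whenever such changes add up
to~$-1$, and Section~\ref{sec:counter} arranges this for every~$p$. For
$p=2$ we give a solvable example of order $42336$
(Theorem~\ref{thm:small}), one with elementary Abelian Sylow $2$-subgroups,
and one, read off from \eqref{eq:H}, with trivial solvable radical
(Theorem~\ref{thm:nonsolv}). Thus, for $p=2$, neither of the two hypotheses
of Hawkes and Isaacs can be dropped. Quillen's original conjecture is not
affected by these examples.

\section{$\ell$-Divisibility and zeros of coefficients in exponentials of
power series} \label{sec:dwork}

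\noindent In this section, $\ell\ge5$ is a prime number. We put
$v_\ell(0)=\infty$, and we write $\ff xm=x(x-1)\cdots(x-m+1)$ for the
falling factorial. The proof of the theorem below uses one estimate, which
is postponed to Lemma~\ref{lem:am}.

\begin{theorem} \label{thm:dwork}
Let $P(z)\in\Z_\ell[z],$ and let $R(z)=\sum_{i\ge2}r_iz^i\in\Q_\ell[[z]]$
satisfy
\begin{equation} \label{eq:ri}
v_\ell(r_i)\ge-\fl{\frac i{3\ell}}\qquad\text{for all }i\ge2.
\end{equation}
Define the numbers $h_n$ by
\[
\sum_{n\ge0}h_n\frac{z^n}{n!}=P(z)\exp\big(z+R(z)\big).
\]
Then $h_n\in\Z_\ell$ and
\begin{equation} \label{eq:per}
h_{n+\ell}\equiv h_n\pmod{\ell\Z_\ell}
\end{equation}
for all $n$. Moreover, if $h_c=0$ for some $c$ with $0\le c<\ell,$ then
\begin{equation} \label{eq:lin}
\frac{h_{c+\ell t}}{\ell t}\equiv\frac{h_{c+\ell}}{\ell}
\pmod{\ell\Z_\ell}\qquad\text{for all }t\ge1.
\end{equation}
In particular, if $h_c=0$ and $v_\ell(h_{c+\ell})=1,$ then
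$v_\ell(h_n)=v_\ell(n-c)$ for all $n\equiv c\pmod\ell$.
\end{theorem}

\begin{remarks}
(1) The series $R(z)$ satisfies the condition of Lemma~\ref{lem:dwork}
below degree $2\ell$, and in general violates it in degree~$2\ell$. The
violation contributes a term to the left-hand side of \eqref{eq:lin} which
depends on~$t$, and which could produce further zeros. Comparison with the
reference series shows that this term is a multiple of~$h_c$.

\medskip
(2) Treating $h_n$ as an $\ell$-adic function of~$n$ in order to control
its zeros is in the spirit of Skolem's method. For the valuations of
related sequences, see \cite{Ochiai} and, more recently,
\cite{Campbell,Kallat}.
\end{remarks}

\begin{proof}[Proof of Theorem~{\em\ref{thm:dwork}}]
By \eqref{eq:ri}, we have $r_i\in\Z_\ell$ for $i<3\ell$. As reference
series we take
\[
\widetilde R(z)=\sum_{i=2}^{3\ell-1}\sum_{j\ge0}
\frac{r_i^{\ell^j}z^{i\ell^j}}{\ell^j}.
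\]
Since $r^{\ell^j}\equiv r^{\ell^{j-1}}\pmod{\ell^j\Z_\ell}$ for
$r\in\Z_\ell$ and $j\ge1$, it satisfies the condition of
Lemma~\ref{lem:dwork}. Hence the coefficients $\widetilde a_m$ of
$P(z)\exp(\widetilde R(z))$ lie in~$\Z_\ell$. For $i\ge2$ and $j\ge1$ with
$(i,j)\ne(2,1)$, we have $i\ell^j\ge3\ell j$. Together with \eqref{eq:ri},
this gives
\[
R(z)-\widetilde R(z)=\la z^{2\ell}+\sum_{i\ge3\ell}\la_iz^i,
\]
where $\la=-r_2^\ell/\ell$ and $v_\ell(\la_i)\ge-\fl{i/(3\ell)}$.
Consequently, the coefficients $a_m$ of $P(z)\exp(R(z))$ are given by
\begin{equation} \label{eq:am}
a_m=\sum_{m_0+2\ell j+\sum_{i\ge3\ell}ij_i=m}
\widetilde a_{m_0}\,\frac{\la^j}{j!}\prod_{i\ge3\ell}
\frac{\la_i^{j_i}}{j_i!}.
\end{equation}
From this we obtain
\begin{align}
a_m&=\widetilde a_m\in\Z_\ell
&&\text{for }m<2\ell,\label{eq:a1}\\
a_{2\ell+i}&=\widetilde a_{2\ell+i}+\la a_i\in\ell^{-1}\Z_\ell
&&\text{for }0\le i<\ell,\label{eq:a2}\\
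v_\ell(a_m)&\ge2-\fl{m/\ell}
&&\text{for }m\ge3\ell,\label{eq:a3}
\end{align}
the last line being Lemma~\ref{lem:am}.

Fix $c$ with $0\le c<\ell$, and put $\varphi_m(t)=\ff{(c+\ell t)}m$.
Multiplication of $P(z)\exp(R(z))$ by $e^z$ yields
\begin{equation} \label{eq:hphi}
h_{c+\ell t}=\sum_{m\ge0}a_m\varphi_m(t),\qquad t=0,1,2,\dots,
\end{equation}
where the terms with $m>c+\ell t$ vanish. At least $\fl{m/\ell}$ of the
factors $c+\ell t-k$ of $\varphi_m(t)$ have $k\equiv c\pmod\ell$, so that
\begin{equation} \label{eq:phi}
\varphi_m(t)\in\ell^{\fl{m/\ell}}\Z[t].
\end{equation}
By \eqref{eq:a1}--\eqref{eq:a3} and \eqref{eq:phi}, all terms in
\eqref{eq:hphi} with $m\ge\ell$ lie in $\ell\Z_\ell$. The remaining terms
lie in $\Z_\ell$, and their sum is congruent modulo~$\ell$ to
$\sum_{m<\ell}a_m\ff cm=h_c$. This proves the integrality of $h_n$ and
\eqref{eq:per}.

Now assume that $h_c=0$, and let $t\ge1$. Then
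\[
\frac{h_{c+\ell t}}{\ell t}=\sum_{m\ge0}T_m,\qquad
T_m=a_m\frac{\varphi_m(t)-\varphi_m(0)}{\ell t}.
\]
We determine each $T_m$ modulo $\ell\Z_\ell$.

If $m<2\ell$, then, by \eqref{eq:a1} and Taylor's formula, $T_m$ is
congruent to $a_m$ times the derivative of $\ff xm$ at $x=c$. This does not
depend on~$t$.

If $m\ge3\ell$, then $T_m\in\ell\Z_\ell$ by \eqref{eq:a3} and
\eqref{eq:phi}.

Finally, let $m=2\ell+i$ with $0\le i<\ell$. The factors of $\varphi_m(t)$
with $k=c$ and $k=c+\ell$ are $\ell t$ and $\ell(t-1)$; in particular,
$\varphi_m(0)=0$. The product of the other factors is congruent to
$(\ell-1)!^2\,\ff ci\equiv\ff ci$ modulo~$\ell$, by Wilson's theorem. Using
\eqref{eq:a2}, we get
\[
\sum_{i=0}^{\ell-1}T_{2\ell+i}\equiv
\ell\la\,(t-1)\sum_{i=0}^{\ell-1}a_i\ff ci
=\ell\la\,(t-1)\,h_c=0\pmod{\ell\Z_\ell}.
\]

Thus $h_{c+\ell t}/(\ell t)$ lies in $\Z_\ell$, and its residue
modulo~$\ell$ is independent of~$t$. This is \eqref{eq:lin}, and the last
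assertion follows at once.
\end{proof}

\begin{lemma} \label{lem:am}
For $m\ge3\ell,$ every summand in \eqref{eq:am} has $\ell$-adic valuation
at least $2-\fl{m/\ell}$.
\end{lemma}

\begin{proof}
Put $M=\fl{m/\ell}$, $J_0=\fl{M/2}$, and
$J=j+\sum_{i\ge3\ell}j_i\fl{i/(3\ell)}$. The relation between the summation
indices gives $2\ell J\le m$, whence $J\le J_0$. Since
$j+\sum_ij_i\le J$, the product $j!\prod_ij_i!$ divides~$J!$. The valuation
of the summand is therefore at least $-J_0-v_\ell(J_0!)$.

For $M=3$ this equals $-1=2-M$. For $M\ge4$ we have $J_0\ge2$, and
Legendre's formula gives $v_\ell(J_0!)\le(J_0-1)/(\ell-1)<J_0-1$. So the
valuation is at least $2-2J_0\ge2-M$.
\end{proof}

\section{Euler characteristics and homomorphism numbers} \label{sec:hom}

\noindent Let $p$ be a prime number. In sums over $E$, the subgroup $E$
runs through the elementary Abelian $p$-subgroups of the group in question,
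the trivial subgroup included, and $|E|=p^{\rk E}$. We set
$\mu(E)=(-1)^{k}p^{\binom k2}$, where $k=\rk E$, and
\[
f_G(Q)=\sum_{E\le G}\ \prod_{i=0}^{\rk E-1}(Q-p^i)\in\Z[Q].
\]
The following facts are well known; for the connection between
homomorphism numbers and Brown's theorem, compare \cite{Yoshida}.

\begin{lemma} \label{lem:f}
For every finite group $G$ and all $r\ge0,$ we have
\[
f_G(p^r)=|\Hom(C_p^r,G)|\qquad\text{and}\qquad
f_G(0)=\sum_{E\le G}\mu(E)=e_p(G).
\]
\end{lemma}

\begin{proof}
There are $\prod_{i<k}(p^r-p^i)$ surjections from $C_p^r$ onto $C_p^k$.
This gives the first formula, and $f_G(0)=\sum_E\mu(E)$ is immediate.

By \cite[Prop.~2.1]{Quillen}, $\mathcal S_p(G)$ is homotopy equivalent to
its subposet of elementary Abelian subgroups. Sort the chains in this
subposet according to their largest member~$E$. By P.~Hall's theorem on
M\"obius functions, the chains ending in $E$ contribute $-\mu(1,E)$ to the
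Euler characteristic, and the M\"obius function of the subgroup lattice of
$E$ satisfies $\mu(1,E)=\mu(E)$; see \cite[Secs.~3.8 and 3.10]{Stanley}.
\end{proof}

An identity between polynomials in $Q$ which holds for $Q=p,p^2,\dots$ also
holds for $Q=0$. Identities between homomorphism numbers thus turn into
identities between Euler characteristics. For example,
\begin{equation} \label{eq:mult}
e_p(G_1\times G_2)=e_p(G_1)\,e_p(G_2).
\end{equation}
We apply this principle to symmetric and alternating groups. For odd $p$,
the groups $S_n$ and $A_n$ have the same $p$-subgroups, so $A_n$ needs
separate treatment only for $p=2$.

\begin{proposition} \label{prop:series}
Formula \eqref{eq:H} holds for every prime number~$p$. Furthermore,
\begin{equation} \label{eq:HA}
\sum_{n\ge0}e_2(A_n)\frac{z^n}{n!}
=\Big(1+\frac{z^2}2\Big)\sum_{n\ge0}e_2(S_n)\frac{z^n}{n!}.
\end{equation}
\end{proposition}

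\begin{proof}
Let $A=C_p^r$ and $Q=p^r$. Each subgroup of index $n$ in $A$ gives rise to
$(n-1)!$ transitive actions on $n$ points, and the number of subgroups of
index $p^k$ is $\prod_{i<k}(Q-p^i)/(p^k-p^i)$. Decomposing actions into
orbits (cf.\ \cite[Prop.~1]{DM}), we obtain
\begin{equation} \label{eq:HQ}
H_Q(z):=\sum_{n\ge0}f_{S_n}(Q)\frac{z^n}{n!}
=\exp\bigg(\sum_{k\ge0}\frac{z^{p^k}}{p^k}
\prod_{i=0}^{k-1}\frac{Q-p^i}{p^k-p^i}\bigg).
\end{equation}
On both sides, the coefficient of $z^n$ is a polynomial in~$Q$. For $Q=0$,
the product over $i$ equals $1/(p;p)_k$, which gives \eqref{eq:H}.

Now let $p=2$. By orthogonality of characters,
\[
|\Hom(A,A_n)|=\frac1Q\sum_{a\in A}\ \sum_{\phi\in\Hom(A,S_n)}\sgn\phi(a).
\]
Fix $a\ne1$. The sign of $\phi(a)$ is the product of its signs on the
orbits of~$A$. On an orbit $A/B$, the element $a$ acts trivially if
$a\in B$, and as a product of $|A:B|/2$ transpositions otherwise. So the
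sign is $-1$ precisely if $|A:B|=2$ and $a\notin B$. This happens for $Q/2$
of the $Q-1$ subgroups of index~$2$. The exponential generating function of
the inner sum therefore arises from \eqref{eq:HQ} on replacing the term
$(Q-1)z^2/2$ in the exponent by $-z^2/2$. Hence
\[
\sum_{n\ge0}f_{A_n}(Q)\frac{z^n}{n!}
=H_Q(z)\bigg(e^{-Qz^2/2}+\frac{1-e^{-Qz^2/2}}Q\bigg).
\]
The coefficients are again polynomials in $Q$, and $Q=0$ yields
\eqref{eq:HA}.
\end{proof}

\begin{remark}
Since $1/(p;p)_k-1/(p;p)_{k-1}=p^k/(p;p)_k$, the exponent in \eqref{eq:H}
satisfies the condition of Lemma~\ref{lem:dwork} for $\ell=p$. This is
Brown's theorem for~$S_n$. It gives a lower bound on $v_p(e_p(S_n))$,
whereas non-vanishing requires an upper bound on some valuation. This is
why we turn to other primes.
\end{remark}

\section{The conjecture for symmetric and alternating groups}
\label{sec:sym}

\noindent Differentiation of \eqref{eq:H} gives the recurrence
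\[
e_p(S_n)=\sum_{k:\,p^k\le n}\frac{\ff{(n-1)}{p^k-1}}{(p;p)_k}\,
e_p(S_{n-p^k}),\qquad n\ge1,
\]
and \eqref{eq:HA} says that $e_2(A_n)=e_2(S_n)+\binom n2e_2(S_{n-2})$ for
$n\ge2$. The first values are listed in Table~\ref{tab:e}.

\begin{table}[ht]
\footnotesize
\[
\begin{array}{c|rrrrrrrrrrrr}
n&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
e_2(S_n)&1&1&0&-2&0&16&16&-160&-512&640&7936&20736\\
e_2(A_n)&1&1&1&1&0&-4&16&176&-64&-5120&-15104&55936\\
e_3(S_n)&1&1&1&0&-3&-9&-9&36&225&2997&24381&127656
\end{array}
\]
\caption{Initial values.} \label{tab:e}
\end{table}

\begin{theorem} \label{thm:sym}
For all $n\ge0,$ we have
\begin{align}
v_5\big(e_2(S_n)\big)&=v_5\big((n-2)(n-4)\big),\label{eq:v1}\\
v_5\big(e_2(A_n)\big)&=v_5(n-4),\label{eq:v2}\\
v_7\big(e_3(S_n)\big)&=v_7(n-3).\label{eq:v3}
\end{align}
If $p\ge5,$ then $e_p(S_n)$ is odd for all $n$.
\end{theorem}

\begin{proof}
Let $(p,\ell)$ be $(2,5)$ or $(3,7)$. We apply Theorem~\ref{thm:dwork} with
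\[
R(z)=\sum_{k\ge1}\frac{z^{p^k}}{p^k\,(p;p)_k},
\]
taking $P(z)=1$ for the symmetric groups and $P(z)=1+z^2/2$ for
\eqref{eq:v2}.

First we check \eqref{eq:ri}. In both cases, $p$ has order $\ell-1$
modulo~$\ell$, and $v_\ell(p^{\ell-1}-1)=1$. It follows that
$v_\ell(p^{(\ell-1)i}-1)=1+v_\ell(i)$ for $i\ge1$, so that
\[
v_\ell\big((p;p)_k\big)=j+v_\ell(j!),\qquad j=\fl{k/(\ell-1)}.
\]
For $j=0$ there is nothing to prove. For $j\ge1$, we use
$p^{\ell-1}\ge3\ell$ to get
\[
j+v_\ell(j!)\le2j-1\le(3\ell)^{j-1}\le\frac{p^k}{3\ell},
\]
as required.

By \eqref{eq:per} and Table~\ref{tab:e}, the number $e_2(S_n)$ is prime to
$5$ unless $n\equiv2,4\pmod5$. In these two classes we have
$e_2(S_2)=e_2(S_4)=0$, while $e_2(S_7)=-2^5\cdot5$ and
$e_2(S_9)=2^7\cdot5$. The last assertion of Theorem~\ref{thm:dwork} now
gives \eqref{eq:v1}.

In the same way, $e_2(A_n)$ is prime to $5$ unless $n\equiv4\pmod5$, and
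\eqref{eq:v2} follows from $e_2(A_4)=0$ and $e_2(A_9)=-2^{10}\cdot5$.
Likewise, $e_3(S_n)$ is prime to $7$ unless $n\equiv3\pmod7$, and
\eqref{eq:v3} follows from $e_3(S_3)=0$ and $e_3(S_{10})=3^4\cdot7\cdot43$.

Finally, let $p\ge5$. The exponent in \eqref{eq:H} equals
$\sum_{k\ge0}d_kz^{p^k}/(p^k)!$, where $d_k=(p^k-1)!/(p;p)_k$. Thus
$e_p(S_n)$ is a weighted count of the partitions of an $n$-element set into
blocks of $p$-power size, a block of size $p^k$ having weight~$d_k$. We
have $d_0=1$. For $k\ge1$, the numbers $2,p-1,p^2-1,\dots,p^k-1$ are
distinct and at most $p^k-1$, so $d_k$ is an even integer. Only the
partition into singletons contributes modulo~$2$.
\end{proof}

\begin{corollary} \label{cor:sym}
Conjecture~{\em\ref{conj:E}} holds for all symmetric and alternating groups
and all prime numbers~$p$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:sym}, $e_p$ vanishes only for $S_2$, $S_4$, $A_4$ when
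$p=2$, and for $S_3$, $A_3$ when $p=3$. Each of these groups has a
non-trivial normal $p$-subgroup.
\end{proof}

\section{Euler characteristics of normal subgroups of index $p$}
\label{sec:index}

\noindent The passage from $S_n$ to $A_n$ is an instance of a general
construction. Let $G$ be a finite group, and let $\psi:G\to\Z/p\Z$ be a
homomorphism, possibly zero. We define
\[
d(G,\psi)=e_p(\ker\psi)-e_p(G)
\qquad\text{and}\qquad
u(G,\psi)=\frac{d(G,\psi)}{e_p(G)},
\]
the latter provided that $e_p(G)\ne0$. Given pairs $(G_i,\psi_i)$ for
$1\le i\le k$, their \emph{product} is the group
$G=G_1\times\dots\times G_k$ with the homomorphism
$\psi(g_1,\dots,g_k)=\sum_i\psi_i(g_i)$.

\begin{proposition} \label{prop:add}
If $(G,\psi)$ is the product of $(G_1,\psi_1),\dots,(G_k,\psi_k),$ then
\begin{equation} \label{eq:leib}
d(G,\psi)=\sum_{i=1}^kd(G_i,\psi_i)\prod_{j\ne i}e_p(G_j).
\end{equation}
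In particular, if all $e_p(G_i)$ are non-zero, then
\begin{equation} \label{eq:add}
e_p(\ker\psi)=\bigg(1+\sum_{i=1}^ku(G_i,\psi_i)\bigg)\prod_{i=1}^ke_p(G_i).
\end{equation}
\end{proposition}

\begin{proof}
By induction and \eqref{eq:mult}, it suffices to treat $k=2$. Let $A=C_p^r$
and $Q=p^r$, with $r\ge1$. The automorphism group of $A$ is transitive on
the $Q-1$ non-zero homomorphisms $\theta:A\to\Z/p\Z$. For each such
$\theta$, the number of $\phi\in\Hom(A,G_i)$ with $\psi_i\phi=\theta$ is
therefore
\[
g_i(Q)=\frac{f_{G_i}(Q)-f_{\ker\psi_i}(Q)}{Q-1}.
\]
This is a polynomial in $Q$, since the numerator vanishes at $Q=1$, and
$g_i(0)=d(G_i,\psi_i)$.

A homomorphism $A\to\ker\psi$ is a pair $(\phi_1,\phi_2)$ with
$\psi_1\phi_1=-\psi_2\phi_2$. Hence
\[
f_{\ker\psi}(Q)=f_{\ker\psi_1}(Q)\,f_{\ker\psi_2}(Q)+(Q-1)\,g_1(Q)\,g_2(Q).
\]
Write $e_i=e_p(G_i)$ and $d_i=d(G_i,\psi_i)$. For $Q=0$ we obtain
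\[
e_p(\ker\psi)=(e_1+d_1)(e_2+d_2)-d_1d_2=e_1e_2+d_1e_2+e_1d_2,
\]
which proves both formulas.
\end{proof}

Negative values of $u$ are easy to find. For a prime $q\equiv1\pmod p$, let
$F_q=C_q\rtimes C_p$ be the non-Abelian group of order $pq$, and let $\pi$
be a surjection from $F_q$ onto $\Z/p\Z$. The group $F_q$ has $q$ subgroups
of order~$p$, and $\ker\pi$ has none. Thus
\begin{equation} \label{eq:Fq}
O_p(F_q)=1,\qquad e_p(F_q)=1-q,\qquad u(F_q,\pi)=-\frac q{q-1}.
\end{equation}
Positive values will come from wreath products.

\begin{proposition} \label{prop:wr}
Let $K$ be a group of order $m,$ let $\psi:K\to\Z/p\Z$ be a homomorphism,
and put $e=e_p(K)$. On $W=K\wr C_p=K^p\rtimes C_p,$ consider the
homomorphism $\Psi$ which vanishes on $C_p$ and maps $(k_1,\dots,k_p)$ to
$\sum_i\psi(k_i)$. Then
\[
e_p(W)=e^p-m^{p-1}e\qquad\text{and}\qquad
d(W,\Psi)=p\,e^{p-1}d(K,\psi).
\]
In particular, if $0<e<m,$ then $e_p(W)\ne0$ and
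\begin{equation} \label{eq:uW}
u(W,\Psi)=-\frac{p\,u(K,\psi)}{(m/e)^{p-1}-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $A=C_p^r$ and $Q=p^r$, with $r\ge1$, and let $c$ generate the
complement $C_p$ in~$W$. We count the homomorphisms $\phi:A\to W$ whose
image is not contained in~$K^p$. There are $Q-1$ choices for the induced
surjection $A\to C_p$. Fix one, let $B$ be its kernel, and choose $a\in A$
mapping to~$c$. Then $A=\langle a\rangle\times B$.

An element of $K^pc$ has order $p$ if and only if the product of its
coordinates, in the appropriate cyclic order, is~$1$. So there are$m^{p-1}$ choices for $\phi(a)$. The centraliser of $c$ in $K^p$ is the
diagonal copy of $K$, which has index $m^{p-1}$. Hence all these choices
are conjugate to $c$ under~$K^p$. The restriction $\phi|_B$ is an arbitrary
homomorphism into the corresponding conjugate of the diagonal.

Since $\Psi$ vanishes on $c$ and on the diagonal, every such $\phi$ maps
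into $\ker\Psi$. We conclude that
\[
f_W(Q)-f_{K^p}(Q)=f_{\ker\Psi}(Q)-f_{K^p\cap\ker\Psi}(Q)
=(Q-1)\,m^{p-1}f_K(Q/p).
\]
Setting $Q=0$ gives the formula for $e_p(W)$, and shows that
$d(W,\Psi)=d(K^p,\Psi|_{K^p})$. By \eqref{eq:leib}, the latter equals
$p\,e^{p-1}d(K,\psi)$.
\end{proof}

\section{Counterexamples} \label{sec:counter}

\noindent We shall use two standard observations. First, if $O_p(\Gamma)=1$,
then $O_p(G)=1$ for every normal subgroup $G$ of $\Gamma$, because $O_p(G)$
is characteristic in~$G$. Second, if $N$ has order prime to $p$ and $H$
acts faithfully on $N$, then $O_p(N\rtimes H)=1$ whenever $N$ is Abelian.
Indeed, a normal $p$-subgroup centralises $N$, and $N$ is its own
centraliser.

A single positive value of $u$ suffices to refute the conjecture.

\begin{lemma} \label{lem:pos}
Suppose that $O_p(G_0)=1,$ $e_p(G_0)\ne0,$ and $u(G_0,\psi_0)>0$. Let $q$
and $q'$ be distinct primes congruent to $1$ modulo~$p$. Then there are
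non-negative integers $a,b,b'$ such that
$G_0^a\times F_q^{b}\times F_{q'}^{b'}$ has a normal subgroup $G$ of index
$p$ with $O_p(G)=1$ and $e_p(G)=0$.
\end{lemma}

\begin{proof}
The number $u_0=u(G_0,\psi_0)$ is positive and rational. Choose $a$ such
that $1+au_0$ is an integer not less than $qq'$. As $q$ and $q'$ are
coprime, we can write $1+au_0=sq+s'q'$ with non-negative integers $s,s'$.
Put $b=s(q-1)$ and $b'=s'(q'-1)$.

Let $(\Gamma,\psi)$ be the product of $a$ copies of $(G_0,\psi_0)$, $b$
copies of $(F_q,\pi)$, and $b'$ copies of $(F_{q'},\pi)$, and let
$G=\ker\psi$. Then $O_p(\Gamma)=1$, so $O_p(G)=1$. By \eqref{eq:Fq}, the
first factor on the right-hand side of \eqref{eq:add} is
$1+au_0-sq-s'q'=0$.
\end{proof}

\begin{theorem} \label{thm:solv}
For every prime number $p,$ there is a finite solvable group $G$ with
$O_p(G)=1$ and $e_p(G)=0$. One may take $G$ to be an extension of an
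Abelian group of order prime to $p$ by a $p$-group. In particular,
Conjecture~{\em\ref{conj:E}} is false for every~$p$.
\end{theorem}

\begin{proof}
By Dirichlet's theorem, there are distinct primes $q,q'\equiv1\pmod p$. Let
$(K,\psi)$ be the product of $(F_q,\pi)$ and $(F_q,0)$. By
\eqref{eq:mult}, \eqref{eq:add}, and \eqref{eq:Fq}, we have
\[
0<e_p(K)=(q-1)^2<p^2q^2=|K|,\qquad u(K,\psi)=-\frac q{q-1}<0.
\]
For $W=K\wr C_p$, Proposition~\ref{prop:wr} gives $e_p(W)\ne0$ and
$u(W,\Psi)>0$. Moreover, $W=C_q^{2p}\rtimes(C_p^2\wr C_p)$ with faithful
action, so $O_p(W)=1$. Now apply Lemma~\ref{lem:pos} with $G_0=W$.

Each of $W$, $F_q$, $F_{q'}$ is an extension of an Abelian group of order
prime to $p$ by a $p$-group. This property passes to direct products and to
subgroups.
\end{proof}

For $p=2$, a suitable choice of $K$ leads to a small example. Here
$F_3=S_3$, and $F_7$ is the dihedral group of order~$14$.

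\begin{theorem} \label{thm:small}
Let $W=(F_3\times F_7)\wr C_2,$ and let $G=C_3\rtimes W,$ where $W$ acts on
$C_3$ by the product of the sign characters of the two copies of $F_3$ in
its base group. Then $|G|=42336=2^5\cdot3^3\cdot7^2,$ and we have
$O_2(G)=1$ and $e_2(G)=0$.
\end{theorem}

\begin{proof}
Let $(K,\psi)$ be the product of $(F_3,\pi)$ and $(F_7,0)$. Then $|K|=84$,
$e_2(K)=12$, and $u(K,\psi)=-3/2$. By \eqref{eq:uW}, we get
$u(W,\Psi)=3/(7-1)=1/2$. The group $G$ is isomorphic to the kernel in the
product of $(W,\Psi)$ and $(F_3,\pi)$. As before, $O_2(W\times F_3)=1$, so
$O_2(G)=1$. Since $1+\frac12-\frac32=0$, Formula~\eqref{eq:add} gives
$e_2(G)=0$.
\end{proof}

\begin{remark}
The counts in the proofs of Propositions~\ref{prop:add} and \ref{prop:wr}
give, for this group,
\[
f_G(Q)=\big(1+27(Q-1)^2\big)(7Q-6)^2+21(Q-1)(3Q-4)(7Q-12).
\]
Thus $G$ has $1875$, $20089$, $15372$, and $1323$ elementary Abelian
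subgroups of order $2$, $4$, $8$, and $16$, respectively, and indeed
\[
1-1875+2\cdot20089-8\cdot15372+64\cdot1323=0.
\]
The Sylow $2$-subgroups of $G$ are isomorphic to $C_2^2\wr C_2$ and have
nilpotency class~$2$. So the theorem of Hawkes and Isaacs does not extend
from Abelian Sylow subgroups to those of class~$2$. We do not claim that
$42336$ is the least order of a counterexample.
\end{remark}

The last result shows that, for $p=2$, Abelian Sylow subgroups alone do not
suffice either, and that the failure of the conjecture does not depend on
solvable normal subgroups.

\begin{theorem} \label{thm:nonsolv}
{\em(i)} There is a finite group $G$ with elementary Abelian Sylow
$2$-subgroups such that $O_2(G)=1$ and $e_2(G)=0$.

{\em(ii)} Let $G$ be the group of even permutations in the Young subgroup
\[
S_{11}^{81}\times S_9^{14}\times S_5^{10}
\]
of $S_{1067}$. Then $G$ has no non-trivial solvable normal subgroup, and
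$e_2(G)=0$.
\end{theorem}

\begin{proof}
(i) Let $A_5\cong\mathrm{PSL}_2(5)$ act on $V=\F_5^3$, the symmetric square
of the natural module of $\mathrm{SL}_2(5)$. Put
$H=A_5\times\{\pm1\}\le\mathrm{GL}(V)$ and $G_0=V\rtimes H$, and let
$\psi_0:G_0\to\Z/2\Z$ have kernel $V\rtimes A_5$. The action is faithful,
so $O_2(G_0)=1$.

By the Schur--Zassenhaus theorem, exactly $|V:C_V(E)|$ elementary Abelian
$2$-subgroups of $G_0$ map onto a given $E\le H$. Hence, by
Lemma~\ref{lem:f},
\[
e_2(G_0)=\sum_{E\le H}\mu(E)\,|V:C_V(E)|,
\]
and likewise for $V\rtimes A_5$.

The group $H$ has five Sylow $2$-subgroups, any two of which meet in
$\{\pm1\}$. In a suitable basis, each of them consists of all diagonal
matrices with entries $\pm1$, and its intersection with $A_5$ consists of
those of determinant~$1$. So $H$ has $15$ involutions with a fixed space of
codimension~$1$, another $15$ (those in $A_5$) with codimension~$2$, and
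one with codimension~$3$. Of the seven four-subgroups of a Sylow subgroup,
three fix a line. The other four, among them the one in $A_5$, fix no
non-zero vector. Therefore
\begin{align*}
e_2(G_0)&=1-(15\cdot5+15\cdot25+125)+2\cdot5\,(3\cdot25+4\cdot125)
-8\cdot5\cdot125=176,\\
e_2(\ker\psi_0)&=1-15\cdot25+2\cdot5\cdot125=876.
\end{align*}
Thus $u(G_0,\psi_0)=175/44>0$, and Lemma~\ref{lem:pos} applies with $q=3$
and $q'=5$. The groups $G_0$, $F_3$, $F_5$ have elementary Abelian Sylow
$2$-subgroups, hence so does~$G$.

\medskip
(ii) Let $\psi:S_n\to\Z/2\Z$ be the parity. From Table~\ref{tab:e} we read
off
\[
u(S_5,\psi)=-\frac54,\qquad u(S_9,\psi)=-9,\qquad
u(S_{11},\psi)=\frac{275}{162}.
\]
Since
\[
1+81\cdot\frac{275}{162}-14\cdot9-10\cdot\frac54=0,
\]
Formula~\eqref{eq:add} gives $e_2(G)=0$. The solvable radical of $G$ is
normal in the Young subgroup. It is therefore trivial, because $S_5$,
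$S_9$, and $S_{11}$ have no non-trivial solvable normal subgroups.
\end{proof}

\end{document}
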